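\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bl}{\bm{\ell}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sign}{sign}

\title{Estimation of high-dimensional factorizable densities using diffusion models:
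minimax rates and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffusion models are known to estimate a density whose logarithm is a sum of $\beta$-smooth $d^*$-variate potentials at the rate $n^{-\beta/(2\beta+d^*)}$ when the ambient dimension $d$ is fixed. This paper lets $d$ grow. Suppose that each variable enters at most $\Delta$ interactions, each of strength at most $\theta$. In the region $(d^*-1)(\Delta-1)\tanh\theta<1$, we show that the minimax rate in total variation is $\sqrt d\,n^{-\beta/(2\beta+d^*)}$, up to a power of $\log n$ that does not depend on $d$. Diffusion models with sparse ReLU networks attain it without knowing the graph. The standard model does so in the whole region if $\beta\le d^*/2$, and for every $\beta$ if $\theta$ is below a dimension-free constant. Giving the network a noise input, with a small change in the loss, covers every $\beta$ in the whole region. The standard fully connected model has polynomial sample complexity throughout the region. For pair interactions the threshold is sharp: if $(\Delta-1)\tanh\theta>1$ and keyless multi-collision-resistant hash functions exist, some densities in the class are at total variation distance $1-o(1)$ from every diffusion model of polynomial size, however it is trained.
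\end{abstract}

\section{Introduction}

Diffusion models (Song and Ermon, 2019; Ho et al., 2020) generate data by learning to remove Gaussian noise, and they are used on data with many thousands of coordinates. A general smooth density in such a dimension cannot be estimated from any realistic sample, so a statistical explanation must rest on structure in the data. A classical structure is that of a Markov random field, whose density is a product of low-dimensional factors. Fan, Gu and Li (2025) and Kwon et al.\ (2026) proved that diffusion models adapt to it, in the sense that the exponent of $n$ in their error does not involve the ambient dimension $d$. Both works treat $d$ as a constant. This paper determines the dependence on $d$, and locates the interaction strength at which diffusion models cease to overcome the curse of dimensionality.

\subsection{Diffusion models and the problem under study}

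We observe $n$ independent draws from
\begin{equation}\label{eq:model}
p_0(x)\propto\exp\Big(\sum_{J\in\cS}f_J(x_J)\Big),\qquad x\in[-1,1]^d,
\end{equation}
where $\cS$ is an unknown family of sets of at most $d^*$ coordinates and the potentials $f_J$ are unknown $\beta$-smooth functions. A diffusion model fits a neural network to the scores of noisy versions of $p_0$, and uses it to run the noising process backwards.

Fan, Gu and Li (2025) bound the total variation (TV) error of this procedure, with a fully connected ReLU network, by $c\,n^{-\beta/(2\beta+d^*)}(\log n)^{c'}$. The constants $c$ and $c'$ depend strongly on $d$. The argument expands the diffused density over all $2^{|\cS|}$ subfamilies of $\cS$, carries factors such as $(\log n)^{10d^2}$, and uses a lower bound on $p_0$, which is necessarily exponentially small in $d$. It therefore leaves the following question open.
\begin{center}\it
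Can a diffusion model learn \eqref{eq:model} from a number of samples polynomial in $d$?\\
If so, for which interactions, and is its dependence on $d$ optimal?
\end{center}

There are two difficulties. First, once noise is added, each coordinate of the score depends on all variables. Even when correlations decay exponentially, accuracy $n^{-c}$ requires a graph neighborhood whose radius is of order $\log n$, and this can contain polynomially many variables. Second, the score matching loss is of order $d$, so the usual bound for an empirical risk minimizer loses a factor $d$ even when the network has the right size.

\subsection{Contributions}

Let each variable enter at most $\Delta$ interactions, each bounded by $\theta$ in absolute value, and put
\begin{equation}\label{eq:kappa}
\kappa=(d^*-1)(\Delta-1)\tanh\theta .
\end{equation}
Potentials of single variables, or within blocks of bounded size, need not be small.

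\begin{itemize}
\item \emph{The optimal rate in $n$ and $d$.} For $\kappa<1$ the minimax TV rate is $\min\{1,\sqrt d\,n^{-\beta/(2\beta+d^*)}\}$, up to logarithmic factors. The standard diffusion model with a sparse ReLU network attains it for all $\kappa<1$ if $\beta\le d^*/2$, and for all $\beta$ if $\theta$ is at most a constant $\theta_0$. A network with a noise input attains it for all $\beta$ and all $\kappa<1$ (Theorems \ref{thm:main} and \ref{thm:lower}). For Lipschitz pair potentials, for example, about $d^2/\varepsilon^4$ samples are necessary for accuracy $\varepsilon$, and they suffice for the standard model.

\item \emph{Fully connected networks.} Without sparsity, the standard model has polynomial sample complexity for all $\kappa<1$. Its error is $\tO(\sqrt d\,(d/n)^{\beta/(2\beta+d^*)})$ for $\theta\le\theta_0$. The case of a single block recovers the rate of Fan, Gu and Li (2025).

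\item \emph{A sharp threshold.} For $d^*=2$ and $\kappa>1$, polynomially many samples still suffice in principle. Under a cryptographic assumption, however, no diffusion model of polynomial size can represent every density in the class, even roughly (Theorem \ref{thm:hard}).
\end{itemize}

The approximation results use $\tO(N)$ weights per coordinate for accuracy $N^{-\beta/d^*}$, which is the cost of storing the potentials themselves. For weak interactions we combine a cluster expansion with a sparse grid. A direct count of the terms would lose a power of $N$. We show that a term spread over many potentials is cheaper to evaluate than its number of coefficients suggests, and this saving pays for the number of clusters. For $\kappa<1$ we instead build into the network a posterior sampler of polylogarithmic depth. The stochastic error is controlled by an oracle inequality that holds for every distribution on the cube and has no explicit factor $d$ (Proposition \ref{prop:oracle}).

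\subsection{Related works and comparisons}

Minimax rates for diffusion models in fixed dimension go back to Oko et al.\ (2023); see Gao and Jiao (2026) for recent results. The closest works are those of Fan, Gu and Li (2025) and Kwon et al.\ (2026), the latter with weight-sharing networks. For high-dimensional graphical models, Mei and Wu (2025) approximate scores of Ising-type models by unrolling variational inference. We follow them in viewing the network as an inference algorithm. Gottwald et al.\ (2025) analyze localized score networks for strongly log-concave densities on a known graph of polynomial growth. Kumar and Deb (2026) treat categorical fields with discrete diffusions, with rates that are optimal in $n$ and the alphabet size. To our knowledge, no earlier result gives a rate for a diffusion model on \eqref{eq:model} that is optimal jointly in $n$ and $d$.

For $d^*=2$, the equation $\kappa=1$ is the tree uniqueness threshold of the Ising model. Our negative result uses the gadgets introduced by Sly (2010), in the form given by Cai et al.\ (2016). NP-hardness of sampling is not enough for our purpose, since the weights of a network may depend arbitrarily on the target. Risteski and Vuong (2026) prove that efficient \emph{learning} of an Ising sampler is cryptographically hard beyond a spectral threshold. Theorem \ref{thm:hard} uses a less standard assumption, and rules out the \emph{existence} of a small sampler beyond the tree threshold.

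Several ingredients of the proofs are adapted from earlier work. Lemma \ref{lem:influence} is a version of the recursive coupling of Goldberg et al.\ (2005), and the nested block updates in Lemma \ref{lem:sampler} follow an idea of Chen and Feng (2024). Evaluating a function many times for nearly the price of one evaluation goes back to Uhlig (1974) and Paul (1976). Section \ref{sec:weak} uses the construction of Smolyak (1963), the induction of Dobrushin (1996), and the splitting of Paterson and Stockmeyer (1973). The oracle inequality applies the likelihood argument of Barron and Cover (1991) and Zhang (2006) to the variational bound of Ho et al.\ (2020). Denoisers with a noise input were proposed by De Bortoli et al.\ (2025), and our loss for them is the quadratic case of their energy score.

\subsection{Organization}

Section \ref{sec:setup} defines the estimator and the model. Section \ref{sec:main} states the approximation bounds and the rates. Section \ref{sec:approx} proves the approximation bounds, and Section \ref{sec:hard} treats $\kappa>1$. The appendices prove the statistical upper and lower bounds.

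\subsection{Notations}

Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on the parameters $(\beta,d^*,C,b,\Delta,\theta)$ of Definition \ref{def:class}, and never on $n$ or $d$. The notation $\tO(\cdot)$ also hides a constant power of $\log n$. A quantity is \emph{negligible} if it is $O(n^{-c})$ for every $c$. We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$, $\mu(\phi)=\int\phi\,d\mu$, $[d]=\{1,\dots,d\}$, and
\[
\gamma=\beta/d^*,\qquad \gamma'=\min\{\gamma,1/2\},\qquad R=\log n .
\]
The map $\clip$ truncates each coordinate to $[-R,R]$. Sizes are rounded up to integers, and $n\ge3$.

\section{Setup and methodology}\label{sec:setup}

\subsection{The diffusion model estimator}

The forward process is $dX_t=-X_t\,dt+\sqrt2\,dB_t$ with $X_0\sim p_0$, and $p_t$ is the density of $X_t$. We use a time grid on which the signal-to-noise ratio $r_k$ grows geometrically. Put
\[
a=\lceil 6/(\beta\wedge1)\rceil,\qquad h=n^{-2a-3},\qquad r_k=n^{-a}(1+h)^k,\qquad K=\min\{k:r_k\ge n^a\},
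\]
so that $Kh\lesssim\log n$. Let $m_k^2=r_k/(1+r_k)$, $\sigma_k^2=1/(1+r_k)$ and $t_k=-\log m_k$. Then $t_0>\dots>t_K$, and $X_{t_k}=m_kX_0+\sigma_kZ_k$ with $Z_k$ standard Gaussian and independent of $X_0$. The function to be learned is the rescaled score
\[
g^*(x,k)=\E[Z_k\mid X_{t_k}=x]=-\sigma_k\nabla\log p_{t_k}(x).
\]

\noindent\textbf{ReLU networks.} Let $\cF(L,W,S)$ consist of the maps $g=\clip\circ f$, where $f:(x,k)\mapsto f(x,k)\in\mathbb R^d$ is a ReLU network with $L$ hidden layers of width $W$ and at most $S$ nonzero parameters, all in $[-2^L,2^L]$. The positions of the nonzero parameters are free. The choice $S=\infty$ gives fully connected networks. The class $\cF^\xi(L,W,S)$ is defined in the same way with an additional input $\xi$, which is drawn uniformly from $[0,1]^d$. We regard $\cF$ as the subclass that ignores $\xi$, and write $\bar g(x,k)=\E_\xi\,g(x,k,\xi)$.

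\medskip
\noindent\textbf{Score matching.} Given data $X_{0,1},\dots,X_{0,n}$, let $\hat g$ be a measurable minimizer of $\sum_{i=1}^n\mathsf L_g(X_{0,i})$ over the chosen class, where
\begin{equation}\label{eq:loss}
\mathsf L_g(y)=\frac1K\sum_{k<K}\E\big\langle g(m_ky+\sigma_kZ,k,\xi)-Z,\ g(m_ky+\sigma_kZ,k,\xi')-Z\big\rangle .
\end{equation}
Here $Z\sim N(0,I_d)$ and the uniform vectors $\xi,\xi'$ are independent. The $k$th term equals $\E\|\bar g(m_ky+\sigma_kZ,k)-Z\|^2$.

\medskip
\noindent\textbf{Sampling.} Draw $\widehat X_0\sim N(0,I_d)$. With independent $\zeta_k\sim N(0,I_d)$ and uniform $\xi_k$, iterate
\begin{equation}\label{eq:sampler}
\widehat X_{k+1}=\frac{m_{k+1}}{m_k}\widehat X_k+\sigma_{k+1}\sqrt{\frac h{1+h}}\,\Big(\zeta_k-\sqrt h\,g(\widehat X_k,k,\xi_k)\Big).
\end{equation}
Let $p_g$ be the law of $\widehat X_K$. The estimator is $\hat p=p_{\hat g}$.

On $\cF$, \eqref{eq:loss} and \eqref{eq:sampler} are the noise-prediction loss and the sampler of Ho et al.\ (2020) for this schedule. We call this the \emph{standard model}. Its loss is a time discretization of the loss of Fan, Gu and Li (2025). On $\cF^\xi$, the loss evaluates the network twice, and each sampling step still evaluates it once.

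\subsection{High-dimensional interaction model}

A function on a cube is \emph{$(\beta,C)$-smooth} if its derivatives of order at most $\lceil\beta\rceil-1$, including the function itself, are bounded by $C$, and those of the top order are H\"older continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $C$.

\begin{definition}\label{def:class}
Fix $\beta,C>0$, $\theta\ge0$ and positive integers $d^*,b,\Delta$. The class $\cP_d(\theta)$ consists of the densities \eqref{eq:model}, with $1\le|J|\le d^*$ and $(\beta,C)$-smooth potentials, for which $[d]$ can be partitioned into \emph{blocks} of size at most $b$ as follows. Call $J\in\cS$ \emph{internal} if it lies in one block and \emph{crossing} otherwise. Each block meets at most $\Delta$ crossing sets, and $\|f_J\|_\infty\le\theta$ for every crossing set $J$.
\end{definition}

Each block meets at most $\Delta+2^b$ members of $\cS$, so $|\cS|=O(d)$. The estimator knows neither $\cS$ nor the blocks.

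\begin{remark}
For $b=1$ and $d^*=2$, these are the pairwise Markov random fields on arbitrary graphs of maximum degree $\Delta$, including lattices and expanders. Taking $b=d$ and $\theta=0$ gives the fixed-dimensional model of Fan, Gu and Li (2025), with interactions of any strength.
\end{remark}

\section{Main result}\label{sec:main}

\subsection{Score approximation error}

We measure the error of a network by
\[
\cE(g)=\frac1K\sum_{k<K}\E\|\bar g(X_{t_k},k)-g^*(X_{t_k},k)\|^2 .
\]

\begin{theorem}[Approximation error]\label{thm:approx}
There are constants $\theta_0=\theta_0(\beta,d^*,C,b,\Delta)>0$ and $c_1$ such that the following hold with $L=\lceil(\log n)^{c_1}\rceil$, for all $d\le n$, $1\le N\le n$ and $p_0\in\cP_d(\theta)$.
\begin{enumerate}
\item[(a)] If $\theta\le\theta_0$, some $g\in\cF(L,\,d\sqrt N L,\,dNL^2)$ has $\cE(g)=\tO(dN^{-2\gamma})$.
\item[(b)] If $\kappa<1$, some $g\in\cF(L,\,dNL,\,dNL^2)$ has $\cE(g)=\tO(dN^{-2\gamma'})$.
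\item[(c)] If $\kappa<1$, some $g\in\cF^\xi(L,\,d\sqrt N L,\,dNL^2)$ has $\cE(g)=\tO(dN^{-2\gamma})$.
\end{enumerate}
\end{theorem}

\subsection{Convergence rate in TV distance}

\begin{condition}[Choice of parameters]\label{cond:par}
In each of the cases (a)--(c), the estimator uses the class in Theorem \ref{thm:approx}, either as stated (\emph{sparse}) or with $S=\infty$ (\emph{fully connected}). The value of $N$ is given in the following table.
\end{condition}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
Case & Network & $N$ & Rate $\varepsilon_{n,d}$\\
\midrule
(a), (c) & sparse & $n^{1/(2\gamma+1)}$ & $\sqrt d\;n^{-\beta/(2\beta+d^*)}$\\
(a), (c) & fully connected & $(n/d)^{1/(2\gamma+1)}$ & $\sqrt d\;(d/n)^{\beta/(2\beta+d^*)}$\\
(b) & sparse & $n^{1/(2\gamma'+1)}$ & $\sqrt d\;\big(n^{-\beta/(2\beta+d^*)}+n^{-1/4}\big)$\\
(b) & fully connected & $(n/d)^{1/(2\gamma'+2)}$ & $\sqrt d\;(d/n)^{\gamma'/(2\gamma'+2)}$\\
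\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Error bound in TV distance]\label{thm:main}
Assume $\theta\le\theta_0$ in case (a), and $\kappa<1$ in cases (b) and (c). Under Condition \ref{cond:par} there are constants $c_2,c_3$, independent of $n$ and $d$, such that for all $d\le n$,
\[
\sup_{p_0\in\cP_d(\theta)}\E\,\TV(p_0,\hat p)\le c_2\,\varepsilon_{n,d}\,(\log n)^{c_3}.
\]
\end{theorem}

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $\theta>0$. There is a constant $c_4>0$ such that for all $n$ and all $d\ge d^*$,
\[
\inf_{\tilde p}\sup_{p_0\in\cP_d(\theta)}\E\,\TV(p_0,\tilde p)\ge c_4\min\big\{1,\ \sqrt d\,n^{-\beta/(2\beta+d^*)}\big\},
\]
where the infimum is over all estimators.
\end{theorem}

Thus the first row of the table is optimal in $n$ and $d$ jointly, and so is the third when $\beta\le d^*/2$. The restriction $d\le n$ excludes only a range in which consistent estimation is impossible. Theorem \ref{thm:main} follows from Theorem \ref{thm:approx} and the next inequality, which needs no structural assumption.

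\begin{proposition}[Oracle inequality]\label{prop:oracle}
Let $p_0$ be any distribution on $[-1,1]^d$, let $d\le\min\{n,W\}$, and let $\hat g$ be computed over $\mathcal G=\cF(L,W,S)$ or $\mathcal G=\cF^\xi(L,W,S)$. Then, with a constant depending only on $a$,
\[
\E\,\TV^2(p_{t_K},\hat p)\lesssim(\log n)\inf_{g\in\mathcal G}\cE(g)+\frac{\min\{S,LW^2\}\,L\,(L+\log(nW))}{n}.
\]
\end{proposition}

\begin{remark}
The following points are not settled here. For $\beta>d^*/2$, $\theta>\theta_0$ and $\kappa<1$, our bound for the standard model is $\sqrt d\,n^{-1/4}$, and we reach the optimal rate only with the noise input. We do not know whether the extra power of $d$ for fully connected networks is necessary. The exponent $c_3$ is not optimized, and it grows as $\kappa\uparrow1$. As in Fan, Gu and Li (2025), we study an exact minimizer of a loss averaged over the artificial noise, and make no claim about gradient training.
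\end{remark}

\section{Proof of the neural network approximation result}\label{sec:approx}

We may assume that $n$ is large. Section \ref{sec:prog} reduces the construction of networks to the design of parallel programs. Section \ref{sec:unique} proves parts (b) and (c) of Theorem \ref{thm:approx}, and Section \ref{sec:weak} proves part (a).

\subsection{Posterior means and programs}\label{sec:prog}

Call $(x,k)$ \emph{good} if $\|x\|_\infty\le m_k+R\sigma_k$. The input $(X_{t_k},k)$ is good except with negligible probability. Put $\varphi_i(y)=(x_i-m_ky_i)/\sigma_k$, and let $\nu_i$ be the law on $[-1,1]$ with density proportional to $e^{-\varphi_i^2/2}$. The posterior law $\mu$ of $X_0$ given $X_{t_k}=x$ satisfies
\begin{equation}\label{eq:post}
\mu(dy)\propto\exp\Big(\sum_Jf_J(y_J)\Big)\prod_i\nu_i(dy_i),\qquad g_i^*(x,k)=\mu(\varphi_i).
\end{equation}
For a good input, $\varphi_i$ under $\nu_i$ is a standard normal variable conditioned on an interval that meets $[-R,R]$. If this interval extends beyond $R+1$, it contains $[R,R+1]$, whose Gaussian mass exceeds that of $[R+1,\infty)$. The same holds on the left. Hence
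\begin{equation}\label{eq:tail}
\nu_i(|\varphi_i|>R+1+u)\le2e^{-u^2/2}\quad(u\ge0),\qquad \int_{-1}^1e^{-\varphi_i^2/2}\,dy_i\ge e^{-O(R^2)} .
\end{equation}
The second bound holds because $|\varphi_i|\le R+1$ on a subinterval of length $n^{-O(1)}$.

Let $g_i^\circ=\mu(\clip\varphi_i)\in[-R,R]$. By Jensen's inequality, $\E\|g^\circ-g^*\|^2\le\E\|Z-\clip Z\|^2$, which is negligible. Clipping an approximation only brings it closer to $g^\circ$. It therefore suffices to approximate either $g^*$ or $g^\circ$ on good inputs, and events of negligible probability can be ignored.

A \emph{program} is an acyclic circuit of depth $\tO(1)$ whose wires carry binary numbers with $q$ digits on each side of the point, where $\log^2n\le q=\tO(1)$. It reads $k$ and the truncations of the $x_i$ and $\xi_i$ to $q$ digits. It has two kinds of gates.
\begin{itemize}
\item An \emph{elementary gate} is any operation on $\tO(1)$ numbers that has a Boolean circuit of size $\tO(1)$. This covers arithmetic and comparisons. It also covers the evaluation, to $\tO(1)$ digits, of $m_k$, $\sigma_k$, and the exponential, trigonometric and normal distribution functions at arguments of size $\tO(1)$, since these take time polynomial in the number of digits.
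\item A \emph{linear gate} returns a rounded linear combination, with fixed $q$-digit coefficients, of the outputs of any number of gates.
\end{itemize}
The value of $q$ is always chosen last, so that truncation and rounding errors are negligible. The digits of $\xi$ provide $\tO(1)$ independent random bits per coordinate.

\begin{lemma}\label{lem:compile}
Consider a program with at most $G$ gates and $E$ wires, where $d\le G\le E\le n^{O(1)}$. There is a ReLU network of depth $\tO(1)$ and width $\tO(G)$, with $\tO(E)$ nonzero parameters of size $2^{\tO(1)}$, that for each $k$ agrees with the program at $(X_{t_k},k,\xi)$ except with negligible probability.
\end{lemma}

\begin{proof}
On bits, $(u+v-1)_+$ and $1-u$ compute AND and NOT, which gives the elementary gates. After scaling, the sum in a linear gate is an integer linear function of the digits of its inputs. The digits of this integer, and those of $k$, are extracted one at a time using the identity $1\{u\ge j\}=(u-j+1)_+-(u-j)_+$ for integers.

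The same procedure, with a ramp of width $2^{-2q}$, extracts the digits of the real inputs. It fails only if an input exceeds $R+1$ in size or lies within $2^{-2q}$ of a multiple of $2^{-q}$. This has negligible probability, because each input has a density bounded by $n^{O(1)}$. Copying all digits from one layer to the next takes $\tO(G)$ neurons and weights.
\end{proof}

For $c_1$ large, such a network can be padded to depth exactly $L$ with $O(dL)$ further weights. So Theorem \ref{thm:approx} requires programs with $\tO(dN)$ wires, and with $\tO(d\sqrt N)$ gates in parts (a) and (c).

\begin{lemma}\label{lem:table}
Each potential $f_J$ has an approximation $\tilde f_J$ that depends only on the first $\lceil\log^2n\rceil$ digits of its arguments and satisfies $\|\tilde f_J-f_J\|_\infty\lesssim N^{-\gamma}$ and $\|\tilde f_J\|_\infty\le\|f_J\|_\infty$. A program can evaluate $\tilde f_J$
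\begin{enumerate}
\item[(i)] at one point, with $O(\sqrt N)$ gates and $O(N)$ wires;
\item[(ii)] at $N$ points, with $\tO(N)$ gates and wires.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Taylor polynomials on $O(N)$ dyadic cells of side at most $N^{-1/d^*}$, and truncate the value. The only step that is not elementary is reading the coefficients from $O(1)$ tables of length $O(N)$.

For (i), arrange a table as a square matrix. Compute the indicator vectors of the required row and column, multiply the matrix by one of them using linear gates, and take the inner product with the other.

For (ii), sort the table entries and the queries together by cell, placing each entry before its queries. The network of Batcher (1968) does this with $O(N\log^2N)$ comparisons in depth $O(\log^2N)$. Copy each entry to the queries that follow it in $O(\log N)$ doubling rounds, and sort the queries back into their original order.
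\end{proof}

\subsection{Approximation for $\kappa<1$}\label{sec:unique}

A \emph{system} on a set $\Lambda$ of blocks is a probability measure proportional to $\exp(\sum_{J\in\cS}u_J)\prod_i\nu_i$, with the product over the coordinates in $\Lambda$. Here $u_J$ is a bounded function of the coordinates of $J$ that lie in $\Lambda$, and $|u_J|\le\theta$ for crossing $J$. Conditioning a system on some blocks gives a system on the others. Write $\osc_B\phi$ for the largest change in $\phi$ caused by changing only block $B$.

A \emph{path} of length $j\ge0$ is a sequence $B_0,J_1,B_1,\dots,J_j,B_j$ of distinct blocks and distinct crossing sets in which consecutive terms intersect. Its weight is $(\tanh\theta)^j$. Let $\Gamma(A,B)$ be the total weight of the paths from $A$ to $B$. There are at most $\Delta(d^*-1)$ choices for the first step and $(\Delta-1)(d^*-1)$ for each later step. Therefore
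\begin{equation}\label{eq:Gamma}
\Gamma(A,B)=\Gamma(B,A),\qquad\sum_B\Gamma(A,B)\le\Gamma_0:=1+\frac{\Delta d^*}{1-\kappa}.
\end{equation}

\begin{lemma}\label{lem:influence}
Let $\mu,\mu'$ be systems on $\Lambda$ that differ only in one potential, with $\|u_J-u_J'\|_\infty\le w$. Let $\Lambda_J$ be the set of blocks of $\Lambda$ that meet $J$. For every bounded $\phi$,
\[
|\mu(\phi)-\mu'(\phi)|\le\tanh(w/2)\sum_{A\in\Lambda_J}\sum_{B\in\Lambda}\Gamma(A,B)\osc_B\phi .
\]
\end{lemma}

\begin{proof}
We prove this by induction on $|\Lambda|$, with $\Gamma$ replaced by the weight $\Gamma_{\Lambda,J}$ of the paths that stay in $\Lambda$ and avoid $J$. If $\Lambda_J$ is empty, then $\mu=\mu'$. Otherwise $d\mu'/d\mu$ has mean one and takes values in an interval $[v,ve^{2w}]$. By convexity,
\[
\TV(\mu,\mu')\le\frac{(1-v)(ve^{2w}-1)}{v(e^{2w}-1)}\le\tanh(w/2),
\]
where the middle expression is largest at $v=e^{-w}$.

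Given the configuration $y$ on $\Lambda_J$, the two systems have the same conditional law $\mu^y$ on $\Lambda'=\Lambda\setminus\Lambda_J$. With $\Phi(y)=\mu^y(\phi(y,\cdot))$, it follows that
\[
|\mu(\phi)-\mu'(\phi)|\le\tanh(w/2)\sup_{y,y'}|\Phi(y)-\Phi(y')| .
\]
The systems $\mu^y$ and $\mu^{y'}$ differ only in the potentials of crossing sets $J'\ne J$ that meet $\Lambda_J$, and in each by at most $2\theta$. Change these one at a time. The induction hypothesis gives
\[
|\Phi(y)-\Phi(y')|\le\sum_{A\in\Lambda_J}\osc_A\phi+\tanh\theta\sum_{J'}\sum_{A'\in\Lambda'_{J'}}\sum_{B\in\Lambda'}\Gamma_{\Lambda',J'}(A',B)\osc_B\phi .
\]
The first sum accounts for the paths of length zero. In the second, prefix each path with $A,J'$, where $A\in\Lambda_J$ meets $J'$. This produces distinct paths in $\Lambda$. They avoid $J$ because $J$ meets no block of $\Lambda'$.
\end{proof}

\begin{lemma}\label{lem:sampler}
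Let $\kappa<1$. A system with potentials bounded by a constant can be sampled, up to negligible TV error, in $\tO(1)$ parallel rounds. Each round uses $\tO(1)$ evaluations of each potential, $\tO(1)$ draws from each $\nu_i$, and $\tO(1)$ elementary gates and random bits per block.
\end{lemma}

\begin{proof}
Join two blocks if some $J\in\cS$ meets both. This graph has degree at most $\Delta d^*$. Let $j_0=\lceil2(1+\Delta d^*\Gamma_0)\rceil$ and $T=\lceil\log^2n\rceil$. Color the blocks with a constant number $j_1\ge j_0$ of colors so that distinct blocks within distance $j_0$ have different colors. For a set $\cC$ of colors, let $P_\cC$ be the kernel that resamples all blocks with colors in $\cC$ from their conditional law. We must implement $P_{[j_1]}$.

If $|\cC|=j_0$, the blocks to be resampled form connected components of at most $j_0$ blocks, since a connected set of $j_0+1$ blocks has $j_0+1$ colors. The components are conditionally independent. Each can be sampled by rejection from $\prod\nu_i$, with acceptance probability bounded below by a constant. So $T$ trials implement $P_\cC$ with negligible error.

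If $|\cC|>j_0$, fix the blocks of the other colors and consider $M_\cC=|\cC|^{-1}\sum_{c\in\cC}P_{\cC\setminus\{c\}}$. Let $A$ be a block with color $c\in\cC$. Only the term $P_{\cC\setminus\{c\}}\phi$ of $M_\cC\phi$ depends on $A$. Changing $A$ alters $\phi$ by at most $\osc_A\phi$, and alters at most $\Delta$ potentials of the conditional system. By Lemma \ref{lem:influence} and \eqref{eq:Gamma},
\[
\osc_A(M_\cC\phi)\le\frac{1+\Delta d^*\Gamma_0}{|\cC|}\max_B\osc_B\phi\le\frac12\max_B\osc_B\phi .
\]
Thus $M_\cC^T\phi$ varies by at most $d2^{-T}$ when $0\le\phi\le1$. Since $M_\cC$ preserves the conditional law, $M_\cC^T$ is within $d2^{-T}$ of $P_\cC$ in TV from every starting point.

Replace $P_\cC$ by $M_\cC^T$ recursively. The result is a random sequence of $T^{j_1-j_0}=\tO(1)$ updates with $j_0$ colors each, and the total error is negligible. In each round, compute the update for all $O(1)$ possible color sets and keep the one selected.
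\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(c)]
Let $\tilde\mu$ be the posterior \eqref{eq:post} with $\tilde f_J$ in place of $f_J$, and let $B_i$ be the block containing $i$. Changing the potentials one at a time, Lemma \ref{lem:influence} and \eqref{eq:Gamma} give
\[
|\tilde\mu(\clip\varphi_i)-g_i^\circ|\lesssim RN^{-\gamma}\sum_J\sum_{A:\,A\cap J\ne\emptyset}\Gamma(A,B_i)\le RN^{-\gamma}(\Delta+2^b)\Gamma_0 .
\]
The program draws $Y$ from $\tilde\mu$ by Lemma \ref{lem:sampler}, using the digits of $\xi$, and returns $(\clip\varphi_i(Y))_{i\le d}$. It needs only the first $\lceil\log^2n\rceil$ digits of each draw from $\nu_i$. These are obtained by bisection on the distribution function of $\nu_i$, which is an elementary operation by \eqref{eq:tail}. The mean output is therefore within $\tO(N^{-\gamma})$ of $g^\circ$ in every coordinate. There are $\tO(d)$ evaluations of potentials, so Lemma \ref{lem:table}(i) gives $\tO(d\sqrt N)$ gates and $\tO(dN)$ wires.
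\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(b)]
Run $N$ independent copies of this program in parallel and average their outputs. Averaged over the random bits, the error $\cE$ is $\tO(dN^{-2\gamma})+dR^2/N$. Fix bits that achieve this bound. The program then has no noise input. The copies evaluate each potential at the same stages, so Lemma \ref{lem:table}(ii) serves all of them at once. In total there are $\tO(dN)$ gates and wires.
\end{proof}

\subsection{Approximation for $\theta\le\theta_0$ and arbitrary $\beta$}\label{sec:weak}

Fix $i\in[d]$. We approximate $g_i^*$ on good inputs within $\tO(N^{-\gamma})$ by a program with $\tO(\sqrt N)$ gates, and hence $\tO(N)$ wires. Running $d$ such programs in parallel proves Theorem \ref{thm:approx}(a).

Call two members of $\cS$ \emph{adjacent} if they meet a common block. Each is adjacent to at most $\chi=d^*(\Delta+2^b)$ members, itself included. Let $\cS_i$ be the family of members that meet the block of $i$. Call $\cA\subseteq\cS$ \emph{rooted} if it is empty, or if it is connected and intersects $\cS_i$. In a graph of degree at most $\chi$, a vertex lies in at most $(e\chi)^{m-1}$ connected sets of size $m$. So there are at most $(e\chi)^m$ rooted families of size $m$.

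\begin{lemma}\label{lem:zero}
Let the blocks be independent under a probability measure $\pi$. Let $\delta_J$ be complex functions of $y_J$ with $|\delta_J|\le\rho:=1/(3e\chi2^\chi)$, and put $\Xi(\cB)=\pi(\prod_{J\in\cB}(1+\delta_J))$. Then $\Xi(\cS)\ne0$, and
\[
\Big|\pi\Big(\varphi_i\prod_{J\in\cS}(1+\delta_J)\Big)\Big|\le2^{\chi+1}\pi(|\varphi_i|)\,|\Xi(\cS)| .
\]
\end{lemma}

\begin{proof}
We show by induction on $|\cB|$ that $|\Xi(\cB)|\ge|\Xi(\cB\setminus\{J\})|/2$ for all $J\in\cB$. Let $\bar\cA$ denote the family of sets adjacent to a member of $\cA$, so that $|\bar\cA|\le\chi|\cA|$. Expand the product and group the terms by the connected component $\cA$ that contains $J$:
\[
\Xi(\cB)-\Xi(\cB\setminus\{J\})=\sum_{\cA}\pi\Big(\prod_{J'\in\cA}\delta_{J'}\Big)\,\Xi(\cB\setminus\bar\cA).
\]
By induction, $|\Xi(\cB\setminus\bar\cA)|\le2^{\chi|\cA|}|\Xi(\cB\setminus\{J\})|$. Since $\sum_{m\ge1}(e\chi2^\chi\rho)^m=1/2$, the claim follows. In the same way, the expectation in the lemma equals
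\[
\sum_{\cA\text{ rooted}}\pi\Big(\varphi_i\prod_{J\in\cA}\delta_J\Big)\,\Xi\big(\cS\setminus(\bar\cA\cup\cS_i)\big),
\]
whose modulus is at most $2^\chi\pi(|\varphi_i|)\,|\Xi(\cS)|\sum_{m\ge0}3^{-m}$.
\end{proof}

\noindent\textbf{Step 1: a multilevel expansion.} Extend $e^{f_J}$ to a $2\pi$-periodic function with comparable H\"older norm. By Jackson's theorem there are uniformly bounded real trigonometric polynomials $\psi_{J,\ell}$, of degree at most $2^\ell$ in each variable, such that
\begin{equation}\label{eq:jackson}
|\psi_{J,\ell}-e^{f_J}|\le C_12^{-\beta\ell}\quad\text{on the cube},
\end{equation}
where we take $C_1\ge2$. Let $\ell_0$ be a large constant, chosen below, and set $\theta_0=2^{-\beta\ell_0}$. For crossing $J$, redefine $\psi_{J,\ell_0}=1$. This preserves \eqref{eq:jackson} when $\theta\le\theta_0$. For $\ell\ge\ell_0$, all $\psi_{J,\ell}$ take values in $[e^{-C}/2,2e^C]$ on the cube.

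Choose $\ell_1=O(\log n)$ with $\ell_1>\ell_0$ and $2^{-\beta\ell_1}\le n^{-1-\gamma}$. For $\bl\in\{\ell_0,\dots,\ell_1\}^{\cS}$, let $\cA(\bl)=\{J:\ell_J>\ell_0\}$. With $\nu=\prod_v\nu_v$, define
\[
F(\bl)=\frac{\nu(\varphi_i\prod_J\psi_{J,\ell_J})}{\nu(\prod_J\psi_{J,\ell_J})},\qquad
D(\bl)=\sum_{\cB\subseteq\cA(\bl)}(-1)^{|\cB|}F(\bl-\bm1_\cB).
\]
Telescoping in each coordinate gives $\sum_{\bl}D(\bl)=F(\ell_1,\dots,\ell_1)$. By \eqref{eq:tail} and \eqref{eq:jackson}, this differs from $g_i^*$ by $O(Rd2^{-\beta\ell_1})=O(RN^{-\gamma})$.

\medskip
\noindent\textbf{Step 2: the size of the terms.} Write $\cA=\cA(\bl)$ and $|\bl|=\sum_{J\in\cA}\ell_J$. The blocks are independent under $\pi\propto\prod_J\psi_{J,\ell_0}\cdot\nu$, and $\pi(|\varphi_i|)\lesssim R$. A connected component of $\cA$ that misses $\cS_i$ cancels from all the ratios that define $D(\bl)$. Hence $D(\bl)=0$ unless $\cA$ is rooted. We claim that, for a constant $c>0$ not depending on $\ell_0$,
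\begin{equation}\label{eq:Dbound}
|D(\bl)|\lesssim R\,c^{-|\cA|}\,2^{-\beta|\bl|}.
\end{equation}

For $z\in\mathbb C^{\cA}$, let $G(z)$ be the ratio $F(\bl)$ with the factor of each $J\in\cA$ replaced by
\[
\psi_{J,\ell_J-1}+z_J(\psi_{J,\ell_J}-\psi_{J,\ell_J-1})=:\psi_{J,\ell_0}(1+\delta_J).
\]
By \eqref{eq:jackson}, $|\delta_J|\le C_2(2^{-\beta\ell_0}+|z_J|2^{-\beta\ell_J})$ with $C_2$ independent of $\ell_0$. Put $c=\rho/(4C_2)$, and require $c2^{\beta\ell_0}\ge1$. By Lemma \ref{lem:zero}, $G$ is holomorphic and of size $O(R)$ on the polydisc $|z_J|\le2c2^{\beta\ell_J}$. Now $D(\bl)$ is the integral over $[0,1]^\cA$ of the mixed derivative $(\prod_{J\in\cA}\partial_{z_J})G$. Cauchy's estimate with radii $c2^{\beta\ell_J}$ proves \eqref{eq:Dbound}.

\medskip
\noindent\textbf{Step 3: truncation.} Let $|\bl|'$ be the sum of the levels $(\ell_J)_{J\in\cA}$ after the $\chi$ largest are deleted. Given constants $M,\lambda>0$, for all sufficiently large $\ell_0$ we have
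\begin{equation}\label{eq:sum}
\sum_{\bl:\ \cA(\bl)\text{ rooted}}M^{|\cA(\bl)|}2^{-\lambda|\bl|'}
\le\ell_1^{\chi}\sum_{m\ge0}(2e\chi M)^m\Big(\sum_{\ell>\ell_0}2^{-\lambda\ell}\Big)^{(m-\chi)_+}=\tO(1).
\end{equation}
The factor $2^m$ bounds the number of choices of the deleted positions. Fix $\ell_0$ so that \eqref{eq:sum} holds for both $(M,\lambda)=(1/c,\ \beta/(2\chi))$ and $(M,\lambda)=(2^{d^*+1},\ d^*/(4\chi))$. This also fixes $\theta_0$.

Keep the terms for which $\cA(\bl)$ is rooted and
\begin{equation}\label{eq:keep}
|\bl|-\frac{|\bl|'}{2\chi}\le\frac{\log_2N}{d^*}.
\end{equation}
If \eqref{eq:keep} fails, then $2^{-\beta|\bl|}\le N^{-\gamma}2^{-\beta|\bl|'/(2\chi)}$. By \eqref{eq:Dbound} and \eqref{eq:sum}, the discarded terms sum to $\tO(N^{-\gamma})$.

Steps 4 and 5 show that each of the $2^{|\cA|}$ ratios in a kept term can be computed, with negligible error, using $\tO(Q)$ gates, where
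\begin{equation}\label{eq:Q}
Q=C_3\,2^{d^*|\cA|}\,2^{d^*(|\bl|-|\bl|'/\chi)/2}\le C_3\sqrt N\,2^{d^*|\cA|}\,2^{-d^*|\bl|'/(4\chi)} .
\end{equation}
The inequality follows from \eqref{eq:keep}, and $C_3$ may depend on $\ell_0$. By \eqref{eq:sum}, the total number of gates is then $\tO(\sqrt N)$, as required.

\medskip
\noindent\textbf{Step 4: each ratio is computed by products of small matrices.} Fix a kept $\bl$ and one of its ratios, and write $\psi_J$ for the factors. After cancellation, the ratio involves only the block of $i$ and the blocks met by $\cA$. The remaining factors are those of $\cA$ and of the internal sets of these blocks. Since $|\cA|\le|\bl|\le2\log_2N$, there are $O(\log n)$ coordinates and factors. In particular, the product of the factors lies between $n^{-O(1)}$ and $n^{O(1)}$ on the cube.

Split $\cA$ into $\chi$ classes of pairwise non-adjacent sets. Deleting the largest level from each class leaves a total of at least $|\bl|'$. So in some class $\mathcal I$, the levels other than the largest sum to at least $|\bl|'/\chi$. Order the coordinates as $v_1,\dots,v_p$ so that each block is consecutive and, for each $J\in\mathcal I$, the blocks met by $J$ are consecutive. This is possible because no two members of $\mathcal I$ meet the same block.

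Call $J$ \emph{active} at $v$ if $v$ lies between the first and last coordinates of $J$, inclusive. At most one member of $\mathcal I$ is active at any $v$. Hence the levels of the active members of $\cA$ sum to at most $|\bl|-|\bl|'/\chi$. At most $2^b$ other factors are active, and they have level $\ell_0$. The polynomial $\psi_J$ has $n_J\le4\cdot2^{\ell_J}$ consecutive frequencies in each variable. Consequently, for a suitable $C_3$,
\begin{equation}\label{eq:active}
\prod_{J\text{ active at }v}n_J^{d^*}\le Q^2\qquad\text{for every }v.
\end{equation}

Let $j=|J|$. Successive singular value decompositions of the coefficient tensor (Oseledets, 2011) write $\psi_J$ as a product of $j$ matrices, one for each of its variables in order. The $l$th matrix has size $s_l\times s_{l-1}$, where $s_l\le n_J^{\min\{l,j-l\}}$. Its entries are trigonometric polynomials in the $l$th variable, with the same frequencies and bounded coefficients. Insert identity matrices at the coordinates outside $J$, and take Kronecker products over $J$. This gives
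\[
\prod_J\psi_J(y_J)=A_p(y_{v_p})\cdots A_1(y_{v_1}).
\]

Suppose that the matrix at $v$ has size $s'\times s$ and $n_v$ consecutive frequencies, so that $n_v\le\prod_{J\ni v}n_J$. If $v$ is the $l$th variable of $J$, then $J$ contributes at most $n_J^{(l-1)+(j-l)+1}\le n_J^{d^*}$ to $ss'n_v$. Every active $J$ contributes at most $n_J^{d^*/2}$ to each of $s$ and $s'$, and inactive sets contribute nothing. By \eqref{eq:active},
\begin{equation}\label{eq:sizes}
\max\{s^2,\ s'^2,\ ss'n_v\}\le Q^2 .
\end{equation}
Since $\nu$ is a product measure, the denominator of the ratio is $\nu_{v_p}(A_p)\cdots\nu_{v_1}(A_1)$. The numerator is the same product with $\varphi_i\nu_i$ in place of $\nu_i$. It remains to multiply a vector by one of these matrices using $\tO(Q)$ gates.

\medskip
\noindent\textbf{Step 5: one multiplication.} First consider the map $(y,u)\mapsto A(y)u$ for a fixed matrix polynomial satisfying \eqref{eq:sizes}. Put $n_1=\lceil Q/s\rceil$ and $n_2=\lceil Q/s'\rceil$, so that $n_1n_2\ge n_v$. Up to a scalar factor that shifts the frequencies,
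\[
A(y)u=\sum_{l<n_2}e^{\mathrm in_1ly}\sum_{j<n_1}\widehat A_{j+n_1l}\,\big(e^{\mathrm ijy}u\big).
\]
The vectors $e^{\mathrm ijy}u$ have $sn_1\le2Q$ entries in total. The inner sums are $s'n_2\le2Q$ fixed linear combinations of these entries. So $O(Q)$ gates compute $A(y)u$.

We now reduce integration to $\tO(1)$ such evaluations. Let $w$ be the smallest of $2,1,\frac12,\dots$ that is at least $\min\{2,8R/\sqrt{r_k}\}$. It takes $O(\log n)$ values. From $k$ and the digits of $x_v$, choose an interval $[z,z+w]\subseteq[-1,1]$ that contains all points of $[-1,1]$ with $|\varphi_v|\le3R$. On this interval $|\varphi_v|=O(R)$. By \eqref{eq:tail} and a Taylor expansion of the exponential, each of $\nu_v$ and $\varphi_v\nu_v$ is at negligible total variation distance from a signed measure on $[z,z+w]$ with a polynomial density of degree $O(R^2)$. By the bounds at the start of Step 4, using these measures changes the ratio negligibly.

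The integral of $A$ against such a measure has the form
\[
\sum_{l\le O(R^2)}\alpha_l\,A^{w,l}(z),\qquad A^{w,l}(z)=\int_0^1A(z+wt)\,t^l\,dt ,
\]
where elementary gates compute $w$, $z$ and the $\alpha_l$. Each $A^{w,l}$ is a fixed matrix polynomial with the same size and frequencies as $A$. Evaluate $A^{w,l}(z)u$ for all $\tO(1)$ pairs $(w,l)$, and combine those with the right $w$. This takes $\tO(Q)$ gates.

There are $O(\log n)$ successive multiplications, with coefficients of size $2^{\tO(1)}$. So the depth is $\tO(1)$, and $\tO(1)$ digits make the rounding errors negligible. This completes the proof of Theorem \ref{thm:approx}(a).\qed

\section{Beyond the threshold}\label{sec:hard}

A polynomial sample size suffices in principle at every interaction strength. Replacing the potentials by elements of a uniform $\eta$-net changes $p_0$ by $O(d\eta)$ in TV, and leaves $\exp(O(d\eta^{-1/\gamma}+d\log d))$ candidate densities. The minimum distance estimator of Yatracos (1985) therefore has risk $O(d\,n^{-\beta/(2\beta+d^*)})$ for every $\theta$. We show that for $\kappa>1$ diffusion models of polynomial size nevertheless fail. We use the keyless multi-collision resistance assumption of Bitansky et al.\ (2018).

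\begin{condition}\label{cond:hash}
There are polynomial-time computable maps $H_\lambda:\{0,1\}^{2\lambda}\to\{0,1\}^\lambda$ and a polynomial $\mathsf k$ with the following property. For every randomized polynomial-time algorithm with advice $z_\lambda$ of polynomial length, the probability of finding $\mathsf k(\lambda,|z_\lambda|)$ distinct strings with the same value of $H_\lambda$ tends to zero as $\lambda\to\infty$.
\end{condition}

\begin{theorem}[No small generator]\label{thm:hard}
Assume Condition \ref{cond:hash}. Let $d^*=2$, $\beta>0$ and $(\Delta-1)\tanh\theta>1$, and let $C$ be sufficiently large in terms of $(\beta,\Delta,\theta)$. There are densities $p^{(d)}\in\cP_d(\theta)$ such that the following hold uniformly as $d\to\infty$, for every fixed $c$.
\begin{enumerate}
\item[(i)] The output of any Boolean circuit of size at most $d^c$, fed with uniform bits, is at TV distance $1-o(1)$ from the law of $(\sign X_i)_{i\le d}$, where $X\sim p^{(d)}$.
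\item[(ii)] For all $n,L,W\le d^c$ and all $g\in\cF^\xi(L,W,\infty)$, we have $\TV(p^{(d)},p_g)=1-o(1)$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:main}, this shows that for pair interactions the standard fully connected model, with polynomial resources, succeeds uniformly over the class when $\kappa<1$ and fails when $\kappa>1$. An unconditional proof of (i) would imply $\mathrm{NP}\not\subseteq\mathrm P/\mathrm{poly}$, by the sampling theorem of Jerrum et al.\ (1986).

Fix a rational $\tau\in(1/(\Delta-1),\tanh\theta)$. By an \emph{Ising model} we mean a law on signs proportional to $\prod_{uv}(1+\epsilon_{uv}\tau s_us_v)$. The product is over the edges of a graph of degree at most $\Delta$, and $\epsilon_{uv}=\pm1$. We use the following known result.

\begin{lemma}[Cai et al., 2016, Definitions 6--7 and Lemma 9]\label{lem:gadget}
There is $\eta\in(0,1)$ with the following property. For all $t\ge1$ and $\varepsilon\in(0,1)$, there is an Ising model on $\mathrm{poly}(t,1/\varepsilon)$ vertices, with $t$ \emph{terminals} of degree at most $\Delta-1$, in which each terminal configuration $(s_v)$ has probability within a factor $1\pm\varepsilon$ of
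\begin{equation}\label{eq:mixture}
\frac12\sum_{u=\pm1}\prod_v\frac{1+\eta us_v}{2}.
\end{equation}
\end{lemma}

In the notation of that paper, this is the antiferromagnetic Ising model without a field, with edge weight $(1-\tau)/(1+\tau)<(\Delta-2)/\Delta$. We use the terminals on one side of the gadget and put $\eta=q^+-q^-$. The identity $q^++q^-=1$ holds because the phases are balanced and every spin has mean zero.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
\emph{Step 1: every Ising model is the sign pattern of a density in $\cP_d(\theta)$.} Fix an integer $l>\beta+1$ and let $P(z)=(1-\cos^{2j}(\pi z))^l$. Take $j$ so large that $\alpha=\int_0^1P$ satisfies $\tau':=\tau/\alpha^2\le\tanh\theta$. For $e\in[\Delta]$, put
\[
\psi_e(z)=\sign(z)\,P\big((2jl+1)^ez\big).
\]
These functions are odd and bounded by one. They are $\beta$-smooth because $P$ vanishes to order $2l$ at zero. Since $P$ is a $1$-periodic trigonometric polynomial of degree $jl$, nonzero frequencies from different $e$ cannot cancel. Hence $\int_0^1\prod_{e\in E}\psi_e=\alpha^{|E|}$ for every $E\subseteq[\Delta]$.

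Number the edges at each vertex. If the edge $uv$ has number $e$ at $u$ and $e'$ at $v$, set
\[
f_{uv}(x_u,x_v)=\log\big(1+\epsilon_{uv}\tau'\psi_e(x_u)\psi_{e'}(x_v)\big)-\tfrac12\log(1-\tau'^2).
\]
Then $|f_{uv}|\le\operatorname{artanh}\tau'\le\theta$, and $f_{uv}$ is $(\beta,C)$-smooth for large $C$. Expand the product of the $e^{f_{uv}}$ and integrate over the orthant with signs $s$. The result is proportional to $\prod_{uv}(1+\epsilon_{uv}\tau'\alpha^2s_us_v)$, as required.

\emph{Step 2: an Ising model that encodes preimages.} Choose $y$ with $|H_\lambda^{-1}(y)|\ge2^\lambda$. Write $H_\lambda$ as a circuit of AND gates with possibly negated inputs and outputs. Let $w\in\{0,1\}^M$ list its input bits and gate values, so that $2\lambda\le M\le\mathrm{poly}(\lambda)$. On bits, $w_1w_2-2(w_1+w_2)w_3+3w_3$ vanishes if $w_3=w_1w_2$ and is at least one otherwise. Sum such penalties over the gates, and add the number of output bits that differ from $y$. This gives a quadratic polynomial $V(w)\ge0$ with integer coefficients, whose zeros correspond bijectively to $H_\lambda^{-1}(y)$. Substituting $w_j=(1+u_0u_j)/2$ with $u\in\{\pm1\}^{M+1}$ gives
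\[
4V=\text{const}-\sum_{0\le j<j'\le M}c_{jj'}u_ju_{j'},
\]
with polynomially bounded integers $c_{jj'}$.

Put $\omega=\operatorname{artanh}(\tau\eta^2)$. For each $j\in\{0,\dots,M\}$ take a copy of the model in Lemma \ref{lem:gadget}, with $\varepsilon=M^{-2}$. Join copies $j$ and $j'$ by $\lceil M/\omega\rceil|c_{jj'}|$ edges of sign $\sign c_{jj'}$. Use each terminal at most once, and leave at least $M$ terminals of each copy unused. The result is an Ising model on $\mathrm{poly}(\lambda)$ vertices.

Replacing the terminal law of each copy by \eqref{eq:mixture} changes the joint law of all terminals by $O(1/M)$ in TV. In the modified law, regard the mixture label of copy $j$ as a hidden sign $u_j$. Summing over the endpoints of a joining edge gives the factor $1\pm\tau\eta^2u_ju_{j'}$, which is proportional to $e^{\pm\omega u_ju_{j'}}$. So $u$ has law proportional to $\exp(-4\omega\lceil M/\omega\rceil V)$. This is uniform on $\{V=0\}$, apart from mass at most $2^Me^{-4M}$. A majority vote of the unused terminals recovers every $u_j$, except with probability at most $(M+1)e^{-\eta^2M/2}$. Thus a circuit of polynomial size maps the spins to a string whose law is within $o(1)$ of the uniform law on $H_\lambda^{-1}(y)$.

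Take $\lambda=\lfloor d^{c'}\rfloor$, with $c'>0$ so small that the model has at most $d$ vertices for large $d$. Add isolated vertices, and let $p^{(d)}$ be the density from Step 1.

\emph{Step 3: proof of (i).} Suppose that circuits of size $d^c$ achieve distance at most $1-\delta$ for infinitely many $d$, with $\delta>0$ fixed. Composing them with the decoder gives samplers of polynomial size whose output laws $\pi$ satisfy
\[
\sum_{w\in H_\lambda^{-1}(y)}\min\{\pi(w),2^{-\lambda}\}\ge\delta/2 .
\]
After any polynomial number of preimages has been found, a new run yields another with probability at least $\delta/4$. Take $y$ and the sampler as the advice $z_\lambda$, and write $\mathsf k=\mathsf k(\lambda,|z_\lambda|)$. Then $\lceil8\mathsf k/\delta\rceil$ runs give $\mathsf k$ distinct preimages with probability at least $1/2$. This contradicts Condition \ref{cond:hash}.

\emph{Step 4: proof of (ii).} The sampler \eqref{eq:sampler} has $\mathrm{poly}(d)$ steps. With probability $1-o(1)$, all its Gaussian inputs have coordinates bounded by $d$. On this event $\widehat X_K$ is a Lipschitz function of the weights and random inputs, with constant $2^{\mathrm{poly}(d)}$. Hence a Boolean circuit of polynomial size computes $\widehat X_K$ within $2^{-d}$. The last step adds Gaussian noise with variance at least $1/\mathrm{poly}(d)$, so the circuit finds all signs of $\widehat X_K$ with probability $1-o(1)$. Now apply (i).
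\end{proof}

\appendix

\section{Proofs of the upper bounds}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
\emph{Step 1: path laws.} Given $X_0$, the vectors $Y_k=m_k\sigma_k^{-2}X_{t_k}$ are Gaussian with means $r_kX_0$ and covariances $\min\{r_k,r_l\}I_d$. Thus $Y_{k+1}=Y_k+hr_kX_0+\sqrt{hr_k}\,\zeta_k$, where $\zeta_k$ is standard Gaussian and independent of $(X_0,Y_0,\dots,Y_k)$. Since $r_kX_0=Y_k-\sqrt{r_k}Z_k$, this reads
\begin{equation}\label{eq:true}
X_{t_{k+1}}=\frac{m_{k+1}}{m_k}X_{t_k}+\sigma_{k+1}\sqrt{\frac h{1+h}}\,\big(\zeta_k-\sqrt h\,Z_k\big).
\end{equation}
Let $P$ be the law of $(X_{t_0},\dots,X_{t_K})$. Let $Q'_g$ be the path law of \eqref{eq:sampler}, and let $Q_g$ be the same law with $\bar g$ in place of $g$.

Suppose that $V$ is centered, independent of $\zeta\sim N(0,I_d)$, and satisfies $\|V\|^2\le u$. Let $V'$ be an independent copy. For every vector $v$,
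\begin{equation}\label{eq:klmix}
\KL\big(\text{law}(\zeta+V)\,\|\,N(v,I_d)\big)\le\tfrac12\|v\|^2+\log\E e^{\langle V,V'\rangle}\le\tfrac12\|v\|^2+\tfrac12u^2 .
\end{equation}
Indeed, moving the mean from $0$ to $v$ adds exactly $\|v\|^2/2$. The rest follows from $\KL\le\log(1+\chi^2)$ and Hoeffding's lemma.

By the Markov property, the conditional mean of $Z_k$ given $(X_{t_0},\dots,X_{t_k})$ is $g^*(X_{t_k},k)$. Moreover, $Z_k-g^*=-\sqrt{r_k}\,(X_0-\E[X_0\mid X_{t_k}])$. So \eqref{eq:klmix} applies to each step of \eqref{eq:true} with $u=4dhr_k$. By convexity, $\KL(p_{t_0}\|N(0,I_d))\le dr_0/2$. The chain rule gives
\begin{equation}\label{eq:klpath}
\KL(P\|Q_g)\le\frac{Kh}2\cE(g)+\frac{dr_0}2+8d^2hr_K^2\le\frac{Kh}2\cE(g)+O(1/n).
\end{equation}
Applying \eqref{eq:klmix} with $v=0$ and $u=4dhR^2$ gives, for every $g$,
\begin{equation}\label{eq:klseed}
\KL(Q_g'\|Q_g)\le8Kh^2d^2R^4=O(1/n).
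\end{equation}

\emph{Step 2: the loss is an averaged log-likelihood ratio.} Define
\[
\Psi_g(y)=\E\Big[\log\frac{dP}{dQ_g}(X_{t_0},\dots,X_{t_K})\ \Big|\ X_0=y\Big].
\]
By \eqref{eq:true}, the part of the logarithm that depends on $g$ is $\frac12\sum_k\|\zeta_k+\sqrt h\,(\bar g(X_{t_k},k)-Z_k)\|^2$. Hence $\Psi_g-\frac{Kh}2\mathsf L_g$ does not depend on $g$, and $\hat g$ minimizes $\sum_i\Psi_g(X_{0,i})$. Also $\E\Psi_g(X_0)=\KL(P\|Q_g)$. By conditional Jensen's inequality,
\begin{equation}\label{eq:affinity}
\varrho_g:=\E e^{-\Psi_g(X_0)/2}\le\int\sqrt{dP\,dQ_g}\le e^{-\TV^2(P,Q_g)/2}.
\end{equation}

\emph{Step 3: a finite net.} Changing each parameter by at most $\eta$ changes each network output by at most $\eta\,(4W2^L)^{O(L)}(1+\|x\|_\infty+K)$. Enumerate the positions of the nonzero parameters and round their values. This gives a finite set $\mathcal N\subseteq\mathcal G$ such that every $\mathsf L_g$ is within $1/n$ of some $\mathsf L_{g'}$ with $g'\in\mathcal N$, uniformly on the cube, and
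\[
\log|\mathcal N|\lesssim\min\{S,LW^2\}\,L\,(L+\log(nW)).
\]
For each $g$, the exponential of $-\frac12\sum_i\Psi_g(X_{0,i})-n\log\varrho_g$ has mean one. So the maximum of this expression over $\mathcal N$ has expectation at most $\log|\mathcal N|$. Passing from $\hat g$ to its neighbor in $\mathcal N$ changes the expression by at most $Kh/2$. By \eqref{eq:affinity} and the minimizing property of $\hat g$, for every fixed $g\in\mathcal G$,
\[
\E\,\TV^2(P,Q_{\hat g})\le\E[-2\log\varrho_{\hat g}]\le\KL(P\|Q_g)+\frac{2\log|\mathcal N|+Kh}n .
\]
Combine this with \eqref{eq:klpath}, \eqref{eq:klseed} and Pinsker's inequality, and pass to the last point of the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first bound the error from stopping at $t_K$. Put $\delta=(1+R)/\sqrt{r_K}$, and fix $z$ with $\|z\|_\infty\le R$. For $x\in[-1+\delta,1-\delta]^d$, the point $x'=(x-\sigma_Kz)/m_K$ satisfies $\|x'-x\|_\infty\le\delta$. So the density of $m_KX_0+\sigma_Kz$ at $x$ is
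\[
m_K^{-d}p_0(x')\ge p_0(x)\exp\big(-O(d\delta^{\beta\wedge1})\big).
\]
Each coordinate enters $O(1)$ bounded potentials, so it has a bounded marginal density. The complement of the smaller cube therefore has mass $O(d\delta)$. It follows that
\[
\TV(p_0,p_{t_K})\lesssim d\delta^{\beta\wedge1}+de^{-R^2/2}\lesssim1/n .
\]

Proposition \ref{prop:oracle} and Theorem \ref{thm:approx} now bound $\E\,\TV^2(p_0,\hat p)$. Up to logarithmic factors, the bounds for the four rows of the table are
\[
dN^{-2\gamma}+\frac{dN}n,\qquad dN^{-2\gamma}+\frac{d^2N}n,\qquad dN^{-2\gamma'}+\frac{dN}n,\qquad dN^{-2\gamma'}+\frac{d^2N^2}n .
\]
The stated values of $N$ make these $O(\varepsilon_{n,d}^2)$.
\end{proof}

\section{Proof of the minimax lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $M=\lfloor d/d^*\rfloor$ disjoint sets $J_1,\dots,J_M$ of $d^*$ coordinates each. Divide $[-1,1]^{d^*}$ into $N$ equal cubes, where $\max\{64,n^{1/(2\gamma+1)}\}\le N\lesssim n^{1/(2\gamma+1)}$. Let $\phi_1,\dots,\phi_N$ be rescaled copies, supported in these cubes, of a fixed nonzero smooth function with integral zero and absolute value at most one. For $\omega\in\{0,1\}^{M\times N}$, put
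\[
p_\omega(x)=2^{-d}\prod_{j=1}^M\Big(1+\varepsilon\sum_{l=1}^N\omega_{jl}\phi_l(x_{J_j})\Big),\qquad\varepsilon=c\min\{N^{-\gamma},M^{-1/2}\}.
\]
For a small constant $c$, these densities belong to $\cP_d(\theta)$, with blocks of size one. They also satisfy $n\KL(p_\omega\|p_{\omega'})\lesssim nM\varepsilon^2\le c^2MN$.

By the Varshamov--Gilbert bound, there are $2^{MN/8}$ values of $\omega$ that differ pairwise in at least $MN/8$ places. For two of them, write $p_{\omega'}/p_\omega=\prod_j(1+u_j)=1+V$. Under $p_\omega$, the $u_j$ are independent and centered, with $|u_j|\le2\varepsilon$ and $\sum_j\E u_j^2\gtrsim M\varepsilon^2$. Hence $\|V\|_2^2\gtrsim M\varepsilon^2$.

The partial products form a martingale, and their fourth moments are bounded because $M\varepsilon^2\le1$. Burkholder's inequality gives $\|V\|_4^2\lesssim M\varepsilon^2$. By H\"older's inequality,
\[
2\,\TV(p_\omega,p_{\omega'})=\|V\|_1\ge\|V\|_2^3/\|V\|_4^2\gtrsim\sqrt M\,\varepsilon .
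\]
For $c$ small, Fano's inequality bounds the minimax risk from below by a constant multiple of $\sqrt M\,\varepsilon$, which is of order $\min\{1,\sqrt d\,n^{-\beta/(2\beta+d^*)}\}$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37.

Batcher, K. E. (1968). Sorting networks and their applications. \emph{AFIPS Spring Joint Computer Conference}.

Bitansky, N., Kalai, Y. T. and Paneth, O. (2018). Multi-collision resistance: a paradigm for keyless hash functions. \emph{STOC}, 671--684.

Cai, J.-Y., Galanis, A., Goldberg, L. A., Guo, H., Jerrum, M., \v{S}tefankovi\v{c}, D. and Vigoda, E. (2016). \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. \emph{J. Comput. System Sci.} 82. Numbering as in arXiv:1311.4451.

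Chen, X. and Feng, W. (2024). Rapid mixing via coupling independence for spin systems with unbounded degree. Preprint.

De Bortoli, V., Galashov, A., Guntupalli, J. S., Zhou, G., Murphy, K., Gretton, A. and Doucet, A. (2025). Distributional diffusion models with scoring rules. \emph{ICML}.

Dobrushin, R. L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2} 177.

Fan, J., Gu, Y. and Li, X. (2025). Optimal estimation of a factorizable density using diffusion models with ReLU neural networks. arXiv:2510.03994.

Gao, Y. and Jiao, Y. (2026). Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145.

Goldberg, L. A., Martin, R. and Paterson, M. (2005). Strong spatial mixing with fewer colors for lattice graphs. \emph{SIAM J. Comput.} 35.

Gottwald, G. A., Liu, S., Marzouk, Y., Reich, S. and Tong, X. T. (2025). Localized diffusion models. arXiv:2505.04417.

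Ho, J., Jain, A. and Abbeel, P. (2020). Denoising diffusion probabilistic models. \emph{NeurIPS}.

Jerrum, M. R., Valiant, L. G. and Vazirani, V. V. (1986). Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43.

Kumar, S. and Deb, N. (2026). Sample complexity bounds for categorical Markov random fields via discrete diffusions. arXiv:2610.02128.

Kwon, H. K., Kim, D., Ohn, I. and Chae, M. (2026). Nonparametric estimation of a factorizable density using diffusion models. \emph{J. Mach. Learn. Res.} 27.

Mei, S. and Wu, Y. (2025). Deep networks as denoising algorithms: sample-efficient learning of diffusion models in high-dimensional graphical models. \emph{IEEE Trans. Inform. Theory} 71.

Oko, K., Akiyama, S. and Suzuki, T. (2023). Diffusion models are minimax optimal distribution estimators. \emph{ICML}.

Oseledets, I. V. (2011). Tensor-train decomposition. \emph{SIAM J. Sci. Comput.} 33.

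Paterson, M. S. and Stockmeyer, L. J. (1973). On the number of nonscalar multiplications necessary to evaluate polynomials. \emph{SIAM J. Comput.} 2.

Paul, W. J. (1976). Realizing Boolean functions on disjoint sets of variables. \emph{Theoret. Comput. Sci.} 2.

Risteski, A. and Vuong, T.-D. (2026). A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752.

Sly, A. (2010). Computational transition at the uniqueness threshold. \emph{FOCS}.

Smolyak, S. A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. \emph{Dokl. Akad. Nauk SSSR} 148.

Song, Y. and Ermon, S. (2019). Generative modeling by estimating gradients of the data distribution. \emph{NeurIPS}.

Uhlig, D. (1974). On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. \emph{Math. Notes} 15.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13.

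Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.} 34.

\endgroup
\end{document}
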